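# Conditioning the Exit Measure of Super Brownian Motion on Shrinking Targets

Claude

*Autonomous unpublished manuscript*

*Summary:*

We condition the exit measure of super Brownian motion from a bounded Lipschitz domain to charge $n$ small boundary sets and to avoid a further set. As the small sets shrink to points, the conditioned law converges in total variation, inside each subdomain, to an explicit martingale change of measure. The dimension may be any $d\ge2$, the sets may have arbitrary shapes and relative sizes, and under an integral condition the limit points may coincide. This extends a theorem that Salisbury and Verzani obtained for equal balls about distinct points in dimension $d\geq 4$. It also proves their conjecture on conditioning the process to exit at exactly $n$ points.

## 1. Introduction

The exit measure $X^D$ records where a critically branching cloud of Brownian particles first leaves a domain $D\subset\mathbb R^d$. Suppose we require it to charge $n$ tiny subsets of $\partial D$. The cheapest way to comply should be to send one line of descent to each subset, with the lines separating well inside $D$. The probability should then be comparable to a product of $n$ one-point probabilities, and the conditioned process should be organized around a tree. The difficulty is to rule out lines that separate very close to one of the targets.

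Salisbury and Verzani [15] made this picture precise. Let $g\ge0$ solve
$$\tfrac12\Delta g=2g^2\quad\text{in }D.\tag{1.1}$$
Write $U^{4g}$ for the potential operator of $\frac12\Delta-4g$, and $K^{4g}_z$ for its Martin kernel with pole $z$. For a finite set $Z\subset\partial D$ and nonempty $P\subseteq Z$, put
$$\Psi^{\{z\}}=K_z^{4g},\qquad \Psi^P=2\sum_{\emptyset\ne P'\subsetneq P}U^{4g}\big(\Psi^{P'}\Psi^{P\setminus P'}\big)\quad(|P|\ge2).\tag{1.2}$$
Let $X^k$ be the exit measures from subdomains $D_k\uparrow D$, and let $\mathcal F_k$ describe the process before it leaves $D_k$. With $\mathcal P(Z)$ the set of partitions of $Z$, put
$$M_k=e^{-\langle X^k,g\rangle}\sum_{\sigma\in\mathcal P(Z)}\prod_{P\in\sigma}\langle X^k,\Psi^P\rangle.\tag{1.3}$$
They showed that, if $\Psi^Z<\infty$, this is a martingale under the excursion measure $\mathbb N_x$. The law $\mathbb M_x^{g,Z}$ with density $M_k/\Psi^Z(x)$ on $\mathcal F_k$ is generated by immigration along a tree with leaves at $Z$. Their Theorem 5.6 states that, for Lipschitz $D$ and $d\ge4$, conditioning $X^D$ to charge balls of radius $\epsilon$ about the points of $Z$ gives $\mathbb M^{0,Z}_x$ as $\epsilon\to0$. In their Section 6 they conjectured that if $X^D$ is also forbidden to charge anything else, the limit is $\mathbb M_x^{u,Z}$, where $u(x)=\mathbb N_x(X^D\ne0)$.

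The companion paper [16] treats conditioning on events of positive measure, such as hitting a boundary point of a smooth planar domain. Athreya and Salisbury [5] extended the limit theorem to analytic branching mechanisms, again for balls and $d\ge4$. Verzani [17] showed that martingales of the conjectured type give extreme $X$-harmonic functions. Salisbury and Sezer [14] conditioned on $X^D$ itself and on samples drawn from it. We know of no earlier proof of the conjectured convergence, or of the $n$-point limit theorem in the critical dimension $d=3$.

In the next two statements $D$ is a bounded Lipschitz domain and $d\ge 2$. For each $m$, the targets $T_1^m,\dots,T_n^m$ are disjoint Borel subsets of $\partial D$ with nonempty relative interiors. As $m\to\infty$ they shrink to points $z_1,\dots,z_n$, *not necessarily distinct*, and $Z=\{z_1,\dots,z_n\}$. Convergence is in total variation on each $\mathcal F_k$.

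**Theorem** (Theorem 6.1). *The law $\mathbb N_x(\,\cdot\mid X^D\text{ charges every }T_i^m\text{ and nothing else})$ converges to $\mathbb M_x^{u,Z}$. The conjecture of [15] holds.*

**Theorem** (Theorem 5.2). *If $d\ge4$, or if $d=3$ and $D$ has an exterior ball at each $z_i$, then $\mathbb N_x(\,\cdot\mid X^D\text{ charges every }T_i^m)$ converges to $\mathbb M_x^{0,Z}$. For balls about distinct points, with radii tending to zero at any rates, it converges for every $d\ge2$ and every bounded Lipschitz $D$, to the transform by the martingale (4.9).*

Both follow from Theorems 4.1 and 4.4. Those results allow an arbitrary forbidden set, and they allow some of the $z_i$ to be hit with positive probability while others are not. Only quadratic branching is considered.

The argument in [15] starts from two-sided estimates for the probability of charging one ball, following Abraham and Le Gall [1]. These are what restrict the dimension and the shape of the targets. We do not estimate that probability at all. Instead we compare the probability of charging several targets directly with the probability $v$ of charging the nearby ones, and we cut the domain along the level set $\{v=1\}$. Where $v\ge1$ the comparison is immediate. Where $v<1$ the nonlinearity is a bounded perturbation, which a lifetime estimate absorbs.

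Section 2 collects the tools. Section 3 gives estimates that are uniform over all targets, and Section 4 proves the general limit theorem. Sections 5 and 6 contain the two applications.

## 2. Preliminaries

**2.1. Notation.** Fix a bounded Lipschitz domain $D\subset\mathbb R^d$, $d\ge2$, a point $x_0\in D$, and smooth relatively compact subdomains $D_k\uparrow D$. Put
$$\rho(y)=\operatorname{dist}(y,\partial D),\qquad D(z,r)=D\cap B(z,r),\qquad \Delta(z,r)=\partial D\cap B(z,r).$$
A *solution* is a nonnegative solution of (1.1). Constants $c\in(0,\infty)$ may change from line to line, but never depend on the targets or the forbidden set.

We have $\operatorname{vol}\{y\in D:\rho(y)<r\}\le cr$. For $z\in\partial D$ there are a unit vector $\nu$ and constants $\eta\in(0,\frac14)$ and $0<r_0<\rho(x_0)/4$ such that, for $r\le r_0$,
$$B(z+r\nu,2\eta r)\subset D,\qquad B(z-r\nu,2\eta r)\subset D^c .$$
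Write $y_r=z+r\nu$ and $O_r=\overline B(y_r,\eta r)$.

Let $\xi$ be Brownian motion, with law and expectation $\Pi_y$. If $\tau$ is its exit time from $D(z,s)$, set
$$\beta_{z,s}(y)=\Pi_y(\xi_\tau\in D)+\Pi_y(\tau).$$
Boundary points are regular, so $\beta_{z,s}(y)\to0$ as $y\to z$.

**2.2. Facts about killed diffusions.** Let $\mathcal V$ be the class of locally Lipschitz $V$ with $0\le V\le4c_d\rho^{-2}$, where $c_d$ is the constant in (2.5) below. Put $L_V=\frac12\Delta-V$. Its Green function $G^V\le G^0$ is the kernel of
$$U^Vf(y)=\Pi_y\int_0^{\tau_D}e^{-\int_0^tV(\xi_s)ds}f(\xi_t)\,dt.$$
If $h\ge0$ and $L_Vh=-f\le0$, the Riesz decomposition gives $h=U^Vf+h_0$, with $h_0\ge0$ and $L_Vh_0=0$. The interior Harnack inequality holds uniformly over $\mathcal V$.

We use three results of Ancona [2]. They are stated in [3], in §1, §2.2 and §3.2 respectively.

**(A1)** For $V\in\mathcal V$ and $z\in\partial D$, exactly one positive $L_V$-harmonic function $K^V_z$ vanishes continuously on $\partial D\setminus\{z\}$ and equals 1 at $x_0$.

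**(A2)** There are $\theta\in(0,1)$ and $c$, independent of $V\in\mathcal V$ and of small $r$, with the following property. If $f_1,f_2$ are positive and $L_V$-harmonic in $D(z,r)$ and vanish continuously on $\Delta(z,r)$, then $f_1(y)/f_2(y)\le cf_1(y')/f_2(y')$ for all $y,y'\in D(z,\theta r)$.

**(A3)** For $V\in\mathcal V$ and $r\le r_0$ (decreasing $r_0$ if necessary), $c^{-1}r^{2-d}\le K_z^V(y_r)\,G^V(x_0,y_r)\le cr^{2-d}$.

In particular,
$$K_z^V(y_r)\ge c^{-1}\frac{r^{2-d}}{G^0(x_0,y_r)}\ge c^{-1}.\tag{2.1}$$
Since $\int_0^{r_0}\mathbf 1_{O_r}(y)\,dr/r\le c$ for every $y$, (A3) and Harnack's inequality also give, for $f\ge0$,
$$U^V(K_z^Vf)(x_0)\ge c^{-1}\int_0^{r_0}r\,\inf_{O_r}f\;dr.\tag{2.2}$$

The next lemma is a lifetime estimate for $h$-processes. Its proof is the level set method of Cranston and McConnell [8], Chung [6] and Cranston [7].

**Lemma 2.1.** *Fix $\lambda,\gamma,c_0>0$. There is $R_0=R_0(D,\lambda,\gamma,c_0)>0$ with the following property. Let $V\in\mathcal V$ and $h$ be smooth, with $L_Vh\le0$ and*
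$$c_0^{-1}\rho^\gamma\le h\le c_0\rho^{-\gamma}\quad\text{in }D.\tag{2.3}$$
*Then for each $z\in\partial D$ there is a smooth function $\tilde h$ on $D(z,R_0)$ with*
$$h\le\tilde h\le2h,\qquad L_V\tilde h=L_Vh-\lambda\tilde h.$$

*Proof.* Let $J=D(z,R_0)$ and $J_j=J\cap\{2^j\le h<2^{j+1}\}$ for $j\in\mathbb Z$. By (2.3), $\rho\le c2^{-|j|/\gamma}$ on $J_j$. Hence
$$\operatorname{vol}J_j\le c(\operatorname{vol}J)^{1/2}2^{-|j|/(2\gamma)}.$$
As $G^0(x,y)\le c|x-y|^{1-d}$, we have $U^V\mathbf 1_{J_j}\le c(\operatorname{vol}J_j)^{1/d}$ everywhere.

Along the killed diffusion, $h$ is a supermartingale. So this diffusion, started at $y$, reaches $\{h\ge2^j\}$ with probability at most $2^{-j}h(y)$. The strong Markov property gives
$$U^V(\mathbf 1_Jh)\le\sum_j2^{j+1}\cdot2^{-j}h\cdot c(\operatorname{vol}J_j)^{1/d}\le c(\operatorname{vol}J)^{1/(2d)}h.$$
Choose $R_0$ so that the right side is at most $h/(2\lambda)$, and set $\tilde h=\sum_{j\ge0}(\lambda U^V\mathbf 1_J)^jh$. Then $h\le\tilde h\le2h$ and $\tilde h=h+\lambda U^V(\mathbf 1_J\tilde h)$. Elliptic regularity gives the rest. □

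**2.3. Facts about the Brownian snake.** We use the normalization of [15], and refer to [12, Chapter V] for background. For bounded Borel $\phi\ge0$, the function $\mathbb N_x(1-e^{-\langle X^D,\phi\rangle})$ is a solution. It is at most $\mathbb N_x\langle X^D,\phi\rangle=\Pi_x\phi(\xi_{\tau_D})$, and has boundary values $\phi$ if $\phi$ is continuous. The set of solutions is compact for locally uniform convergence. So for Borel $\Gamma\subseteq\partial D$,
$$w_\Gamma(x)=\mathbb N_x(X^D(\Gamma)>0)=\lim_{\lambda\to\infty}\mathbb N_x\big(1-e^{-\lambda X^D(\Gamma)}\big)\tag{2.4}$$
is a solution. The exit measure is carried by the range of the snake, so scaling gives
$$w_\Gamma(x)\le c_d\operatorname{dist}(x,\Gamma)^{-2}.\tag{2.5}$$

Moreover, $w_\Gamma$ vanishes continuously on $\partial D\setminus\overline\Gamma$. Indeed, let $\zeta\in\partial D$ satisfy $\operatorname{dist}(\zeta,\Gamma)\ge2s$. The approximations in (2.4) are subharmonic, at most $c_ds^{-2}$ on $D(\zeta,s)$, and zero on the adjacent part of $\partial D$. They are therefore at most $c_ds^{-2}\beta_{\zeta,s}$.

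Finally, for $x\in D_k$, the Markov property and the moment bound in [15, Lemmas 2.5 and 2.7] give
$$\mathbb N_x(X^D(\Gamma)=0\mid\mathcal F_k)=e^{-\langle X^k,w_\Gamma\rangle},\qquad\mathbb N_x(\langle X^k,1\rangle^j)<\infty\quad(j\ge1).\tag{2.6}$$

## 3. A general class of hitting events

Let $N=\{1,\dots,n\}$. A *configuration* consists of Borel *targets* $T_1,\dots,T_n\subseteq\partial D$ and a Borel *forbidden set* $F\subseteq\partial D$. Write $T_A=\bigcup_{i\in A}T_i$ and $g=w_{F\cup T_N}$. For nonempty $A\subseteq N$ define
$$E^A=\{X^D(T_i)>0\ \forall i\in A,\ \ X^D(F\cup T_{N\setminus A})=0\},$$
$$v^A(x)=\mathbb N_x(E^A),\qquad a^A=v^A(x_0).$$
The configuration is *admissible* if $a^{\{i\}}>0$ for every $i$.

*Remark* 3.1. Suppose each $T_i$ contains a set $T'$ of positive harmonic measure whose closure misses the closure of $\Gamma=F\cup T_{N\setminus\{i\}}$. Then the configuration is admissible. For otherwise the ordered solutions $w_\Gamma\le g$ would agree at $x_0$, and hence everywhere. Then $w_{T'}\le w_\Gamma$, so the nonzero subharmonic function $w_{T'}\geq 0$ would vanish continuously on all of $\partial D$. In particular, disjoint targets with nonempty relative interiors are admissible if they are disjoint from $F$.

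The events $E^A$ are disjoint, and
$$s^A:=\sum_{\emptyset\ne B\subseteq A}v^B=g-w_{F\cup T_{N\setminus A}}.\tag{3.1}$$
Thus $\frac12\Delta s^A=4gs^A-2(s^A)^2$. Möbius inversion gives the system found in [15, Theorem 6.1] and [16, Lemma 4.1]:
$$L_{4g}v^A=-2\sum_{\substack{B\cup C=A\\B,C\ne\emptyset}}v^Bv^C.\tag{3.2}$$
Moving the terms that contain $v^A$ to the left, we get
$$L_{V^A}v^A=-S^A,\qquad V^A=4g-4s^A+2v^A,\qquad S^A=2\sum_{\substack{B\cup C=A\\B,C\ne A}}v^Bv^C.\tag{3.3}$$
By (3.1), $0\le V^A\le4g$, so $V^A\in\mathcal V$. If $|A|=1$ then $S^A=0$.

In the next two lemmas the configuration is admissible, and the constants do not depend on it.

**Lemma 3.2.** *Each $v^A$ is positive, and $\sup v^A\le c\inf v^A$ on every ball $B(y,\rho(y)/2)$. For nonempty $B,C$,*
$$\rho^2v^Bv^C\le c\,v^{B\cup C},\qquad\text{and in particular}\qquad a^Ba^C\le c\,a^{B\cup C}.\tag{3.4}$$
*The functions $h^A=v^A/a^A$ satisfy (2.3) with fixed $\gamma$ and $c_0$. As the configuration varies, they form a precompact family for locally uniform convergence.*

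*Proof.* We prove the first assertions by induction on $|A|$, where $A=B\cup C$. If $B$ or $C$ equals $A$, then (3.4) follows from (2.5).

Otherwise $v^B$ and $v^C$ are positive and satisfy the Harnack inequality on $B(y,\rho(y)/2)$. On that ball $4g\le c\rho(y)^{-2}$. By (3.2), $v^A$ dominates the $L_{4g}$-potential of $2v^Bv^C$ in the ball. At the centre this potential is at least $c^{-1}\rho(y)^2v^B(y)v^C(y)$, which proves (3.4).

Now (3.2) and (3.4) give $|\Delta v^A|\le c\rho^{-2}v^A$. Also $v^A\not\equiv0$, by admissibility or by (3.4). Positivity and the Harnack inequality follow from [10, Theorem 8.20] and scaling.

In a Lipschitz domain, $y$ is joined to $x_0$ by a Harnack chain of at most $c(1+|\log\rho(y)|)$ balls. This gives (2.3). Precompactness follows from interior gradient estimates. □

**Lemma 3.3.** *For each $s>0$ there is $c_s$ such that $h^A(y)\le c_s$ whenever $\operatorname{dist}(y,T_A)\ge s$. If $\zeta\in\partial D$ and $\operatorname{dist}(\zeta,T_A)\ge2s$, then $h^A\le c_s\beta_{\zeta,s}$ on $D(\zeta,s)$.*

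*Proof.* We induct on $|A|$, using an idea of Domar [9]. By the induction hypothesis and (3.4), $S^A\le c_sa^A$ at distance at least $s/2$ from $T_A$. Hence $\Delta h^A\ge-c_s$ there.

Let $\operatorname{dist}(y,T_A)\ge s$, and extend $h^A$ by zero outside $D$. The extension is continuous on $B(y,s/2)$, because $v^A\le w_{T_A}$. So $f=h^A+c_s|\cdot-y|^2$ is nonnegative and subharmonic on this ball.

For any $p>0$, such a function satisfies $f(y)^p\le c(p,d)\,s^{-d}\int_{B(y,s/2)}f^p$. This is [10, Theorem 9.20], applied after mollification. Take $p=1/(2\gamma)$. By (2.3) and $\int_D\rho^{-1/2}<\infty$, we get the first claim. The second follows from the first, from $\Delta h^A\ge-c_s$, and from the maximum principle in $D(\zeta,s)$. □

## 4. Conditioning the exit measure to charge shrinking targets

Take a sequence of configurations $(T_1^m,\dots,T_n^m;F^m)$ and points $z_1,\dots,z_n\in\partial D$. The index $m$ is often omitted, but from now on we write $g_m$ for $w_{F^m\cup T_N^m}$.

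Call the elements of $Z=\{z_1,\dots,z_n\}$ *sites*. Put $I_z=\{i:z_i=z\}$, $I_P=\bigcup_{z\in P}I_z$ and $z(A)=\{z_i:i\in A\}$. We assume the following.

**(H1)** The configurations are admissible, and $T_i^m\subseteq B(z_i,\epsilon_m)$ with $\epsilon_m\to0$.

**(H2)** The functions $g_m$ and $v_m^A$ converge pointwise in $D$. Write $g=\lim g_m$.

**(H3)** If $|I_z|\ge2$, then $a_m^B\to0$ for all nonempty $B\subseteq I_z$, and $U^{4g}\big((K_z^{4g})^2\big)(x_0)=\infty$.

By (3.1) and compactness of the set of solutions, (H2) always holds along a subsequence. The convergence in it is locally uniform, and the limits are smooth. Condition (H3) is vacuous if the $z_i$ are distinct.

For nonempty $P\subseteq Z$ put
$$\ell^P=\lim_m v_m^{I_P},\qquad W^P=4g-4\sum_{\emptyset\ne P'\subseteq P}\ell^{P'}+2\ell^P\in\mathcal V.$$
Let $\alpha_z=\ell^{\{z\}}(x_0)$ and $\alpha_P=\prod_{z\in P}\alpha_z$, with $\alpha_\emptyset=1$. Writing $z$ for $\{z\}$ in superscripts, define
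$$\Psi^z=K_z^{W^z},\qquad\Psi^P=2\sum_{\substack{P'\cup P''=P\\P',P''\ne P}}\alpha_{P'\cap P''}\,U^{W^P}\big(\Psi^{P'}\Psi^{P''}\big)\quad(|P|\ge2).\tag{4.1}$$
If all the $v_m^A$ tend to 0, this is (1.2). Finally, let
$$b^A=\prod_{z\in z(A)}a^{A\cap I_z}.$$

**Theorem 4.1.** *Assume (H1)–(H3). Then each $\Psi^P$ is positive and finite, and for every nonempty $A\subseteq N$,*
$$v_m^A/b_m^A\longrightarrow\Psi^{z(A)}\quad\text{locally uniformly in }D.$$

*Proof.* We begin with a single site.

**Lemma 4.2.** *Let $B,B_1,B_2$ be nonempty subsets of $I_z$. Then*
$$V^B\to W^z,\qquad h^B\to\Psi^z,\qquad a^{B_1}a^{B_2}/a^{B_1\cup B_2}\to\alpha_z.$$

*Proof (of lemma).* The first claim follows from (H2), (H3) and the Harnack inequality.

Suppose that $S^B/a^B\to0$ locally uniformly. Any subsequential limit of $h^B$ is then positive, $L_{W^z}$-harmonic and equal to 1 at $x_0$. It vanishes continuously on $\partial D\setminus\{z\}$ by Lemma 3.3. Hence $h^B\to\Psi^z$ by (A1). This applies when $|B|=1$, and so proves the lemma if $|I_z|=1$.

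Let $|I_z|\ge2$, so that $\alpha_z=0$ and $W^z=4g$. We induct on the size of $B=B_1\cup B_2$. If $B_1$ or $B_2$ equals $B$, the ratio tends to 0 by (H3). Otherwise (3.2) gives
$$\frac{a^B}{a^{B_1}a^{B_2}}\ge2U^{4g_m}(h^{B_1}h^{B_2})(x_0).$$
Apply Fatou's lemma in the path integral defining $U^{4g_m}$. By induction and (H3), the right side tends to infinity. It follows that $S^B/a^B\to0$ locally uniformly, so $h^B\to\Psi^z$. □

Suppose $A=A_1\cup\dots\cup A_j$ with each $A_l$ nonempty, and let $n_z$ be the number of $l$ with $z\in z(A_l)$. By (3.4) and Lemma 4.2, with $0^0=1$,
$$b^A\le c\,a^A,\qquad\prod_{l=1}^jb^{A_l}\le c^jb^A,\qquad\frac1{b^A}\prod_{l=1}^jb^{A_l}\to\prod_{z\in z(A)}\alpha_z^{\,n_z-1}.\tag{4.2}$$

The next lemma is the main estimate. We write "$f\le\delta f'$ near $z$" if there is a function $\delta(R)$, tending to 0 with $R$, such that for each small $R$ we have $f\le\delta(R)f'$ on $D(z,R)$ for all large $m$. The function $\delta$ may change from line to line.

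**Lemma 4.3.** *Let $|z(A)|\ge2$.*

*(a) For each $z\in z(A)$, we have $h^A\le\delta\,h^{A\cap I_z}$ near $z$.*

*(b) If $(h^A,V^A,S^A/a^A)\to(h,V,S)$ locally uniformly along a subsequence, then $h=U^VS$.*

*(c) $a^A\le c\,b^A$ for all large $m$.*

*Proof (of lemma).* We induct on $|A|$. Note that (c) is trivial for sets with one site. Fix $z\in z(A)$ and put
$$B=A\cap I_z,\qquad C=A\setminus B,\qquad\kappa=a^A/a^B.$$
By (3.4) and (2.5), $a^C\le c\kappa$ and $a^A\le c\kappa$. In this proof, $v^\emptyset=a^\emptyset=1$.

*Step 1: distant targets.* Let $B'\subseteq B$ and $\emptyset\ne C'\subseteq C$. We claim that, near $z$,
$$v^{B'\cup C'}\le\delta\,a^{C'}\min(1,v^{B'})\qquad\text{if }B'\cup C'\ne A,\tag{4.3}$$
$$v^A\le\delta\kappa.\tag{4.4}$$

Delete the targets indexed by $B'$, keeping $F$ unchanged. The new configuration is admissible, and its function for the set $C'$ is
$$\bar v=\sum_{B''\subseteq B'}v^{B''\cup C'}.$$
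The set $T_{C'}$ stays away from $z$. So Lemma 3.3 gives $v^{B'\cup C'}\le\bar v\le\delta\,\bar v(x_0)$ near $z$.

If $B''\cup C'\ne A$, then $a^{B''\cup C'}\le c\,a^{B''}a^{C'}\le c\,a^{C'}$, by (c) for smaller sets and (4.2). This proves (4.4), and also the bound $\delta a^{C'}$ in (4.3). If $B'\neq\emptyset$ and $B'\cup C'\ne A$, then (a) and (c) for $B'\cup C'$ give the other bound:
$$v^{B'\cup C'}\le\delta\,\frac{a^{B'\cup C'}}{a^{B'}}\,v^{B'}\le\delta\,a^{C'}v^{B'}.$$

*Step 2: the source term.* We claim that
$$S^A\le\delta\kappa\,(S^B+v^B)\quad\text{near }z.\tag{4.5}$$
Consider a term $v^{B_1\cup C_1}v^{B_2\cup C_2}$ of $S^A$. Here $B_1\cup B_2=B$, $C_1\cup C_2=C$, and neither index set equals $A$. By (3.4), $a^{C_1}a^{C_2}\le c\,a^C\le c\kappa$.

Suppose neither $B_l$ equals $B$. Then $v^{B_1}v^{B_2}\le S^B$. At least one $C_l$ is nonempty, so (4.3) bounds the term by $\delta\kappa S^B$.

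Suppose instead that $B_1=B$, say. Then $C_1\ne C$, so $C_2\ne\emptyset$. By (4.3) the first factor is at most $a^{C_1}v^B$ and the second is at most $\delta a^{C_2}$. This proves (4.5).

*Step 3: comparison.* By (3.1) and (3.3),
$$V^B-V^A\le2v^B+4(s^A-s^B)\le2v^B+4w_{T_C}.$$
By (2.5), there are constants $\lambda$ and $R_0$ such that, for large $m$,
$$V^A\ge V_*:=(V^B-\lambda)^+\quad\text{on }D(z,R_0)\cap\{v^B<1\}.\tag{4.6}$$
We take $R_0$ less than half the distance from $z$ to the other sites. Note that $V_*\in\mathcal V$.

Apply Lemma 2.1 to $V^B$ and $h^B$, with constant $\lambda+1$. After decreasing $R_0$, independently of $m$, we obtain $\tilde h$ on $D(z,R_0)$ with $h^B\le\tilde h\le2h^B$ and
$$-L_{V_*}\tilde h\ge S^B/a^B+\tilde h\ge(S^B+v^B)/a^B.$$

Fix a small $R<R_0$, let $\tau$ be the exit time from $D(z,R)$, and put
$$H(y)=\Pi_y\big(e^{-\int_0^\tau V_*(\xi_t)dt};\ \xi_\tau\in D\big)\le\beta_{z,R}(y).$$
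This function is $L_{V_*}$-harmonic. It has boundary value 1 on $D\cap\partial B(z,R)$ and 0 on $\Delta(z,R)$. We claim that, for large $m$,
$$h^A\le\delta(R)\,\tilde h+c_RH\quad\text{on }D(z,R).\tag{4.7}$$

Where $v^B\ge1$, (4.4) gives $h^A\le\delta(R)/a^B\le\delta(R)h^B$, as required. On the open set $\Omega=D(z,R)\cap\{v^B<1\}$, lines (4.6) and (4.5) give
$$-L_{V_*}h^A\le S^A/a^A\le\delta(R)(S^B+v^B)/a^B\le-L_{V_*}\big(\delta(R)\tilde h+c_RH\big).$$
It remains to check (4.7) at $\partial\Omega$, which has three parts.

- On $\{v^B=1\}$ it has just been verified.
- On $D\cap\partial B(z,R)$ we have $h^A\le c_R$, by Lemma 3.3.
- On $\partial D\cap\overline B(z,R)$ the function $h^A$ tends to 0, since $v^A\le w_{T_C}$.

The maximum principle now gives (4.7).

*Step 4: proof of (a).* Let $r$ be small compared with $R$. Let $p(y)$ be the probability that Brownian motion from $y$, killed at rate $V_*$, reaches $O_r$ before leaving $D(z,R)$. Since $\tilde h$ is $L_{V_*}$-superharmonic, Lemma 3.2 gives
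$$\tilde h\ge c^{-1}h^B(y_r)\,p.$$

Put $y'=y_{\theta r/4}$. With probability bounded below, Brownian motion from $y'$ reaches $O_r$ within time $r^2$ while staying in $B(z,2r)\cap\{\rho\ge r/c\}$. There the killing rate is at most $cr^{-2}$. Hence $p(y')\ge c^{-1}$.

Apply (A2) to $H$ and $p$ in $D(z,r/2)$. This gives $H\le c\,\beta_{z,R}(y')\,p$ on $D(z,\theta r/2)$. Together with (4.7),
$$\sup_{D(z,\theta r/2)}\frac{h^A}{h^B}\le2\delta(R)+\frac{c\,c_R\,\beta_{z,R}(y_{\theta r/4})}{h^B(y_r)}.\tag{4.8}$$
By Lemma 4.2 and (2.1), $h^B(y_r)\to\Psi^z(y_r)\ge c^{-1}$. Let $m\to\infty$, then $r\to0$, and then $R\to0$. The right side of (4.8) tends to 0, which proves (a).

*Step 5: proof of (b).* We have $L_Vh=-S$, so $h=U^VS+h_0$ with $0\le h_0\le h$ and $L_Vh_0=0$. By Lemma 3.3, $h_0$ vanishes continuously on $\partial D\setminus z(A)$ and is bounded away from $z(A)$. We show that it is also bounded near each $z\in z(A)$, using the notation of the previous steps.

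If $\alpha_z>0$, then $|I_z|=1$ and $a^B\to\alpha_z$. By (4.4), $h\le\delta(R)/\alpha_z$ on $D(z,R)$.

If $\alpha_z=0$, then $v^B\to0$. So (4.6) gives $V\ge W^z-\lambda$ on all of $D(z,R_0)$. Lemma 2.1, applied to $W^z$ and $\Psi^z$, yields an $L_V$-superharmonic function $\tilde\Psi\ge\Psi^z$ there. By (a), $h_0/\tilde\Psi\to0$ at $z$. For every $t>0$, the maximum principle therefore gives
$$h_0-t\tilde\Psi\le\sup_{D\cap\partial B(z,R_0)}h_0<\infty\quad\text{on }D(z,R_0).$$
Now let $t\to0$.

Thus $h_0$ is bounded and subharmonic, with boundary limit 0 outside a finite set. Points are polar for Brownian motion when $d\geq2$, so $h_0=0$.

*Step 6: proof of (c).* By the induction hypothesis, (4.2) and Lemma 3.2, $S^A/b^A$ is locally bounded, uniformly for large $m$. If $a^A/b^A\to\infty$ along a subsequence, then $S^A/a^A\to0$ along it. By (b), any limit $h$ along a further subsequence would be 0. This contradicts $h(x_0)=1$. □

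We now finish the proof of Theorem 4.1, by induction on $|A|$. Let $P=z(A)$. The case $|P|=1$ is Lemma 4.2, so assume $|P|\ge2$.

By Lemma 4.3(c), $v^{A'}\to0$ whenever $z(A')$ contains a site with $\alpha_z=0$. Every other $A'$ equals $I_{z(A')}$, by (H3). Therefore $V^A\to W^P$.

Next, by induction and (4.2), a term $v^{A_1}v^{A_2}/b^A$ of $S^A/b^A$ converges to $\alpha_{P_1\cap P_2}\Psi^{P_1}\Psi^{P_2}$, where $P_l=z(A_l)$. This limit is 0 unless $|I_z|=1$ for every $z\in P_1\cap P_2$. In that case $A_l=A\cap I_{P_l}$, and $A_l\neq A$ means $P_l\ne P$. Consequently
$$\frac{S^A}{b^A}\to2\sum_{\substack{P_1\cup P_2=P\\P_1,P_2\ne P}}\alpha_{P_1\cap P_2}\Psi^{P_1}\Psi^{P_2}.$$
By (4.2) and Lemma 4.3(c), every subsequence has a further subsequence along which $a^A/b^A$ converges in $(0,\infty)$ and $h^A$ converges. Lemma 4.3(b) identifies the limit of $v^A/b^A$ as $\Psi^P$. □

**Theorem 4.4.** *Assume (H1)–(H3), and let $x\in D_k$. Define*
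$$M_k=e^{-\langle X^k,g\rangle}\sum_{j\ge1}\frac1{j!}\sum_{P_1\cup\dots\cup P_j=Z}\ \prod_{z\in Z}\alpha_z^{\,n_z-1}\prod_{l=1}^j\langle X^k,\Psi^{P_l}\rangle,\tag{4.9}$$
*where the inner sum is over ordered tuples of nonempty sets and $n_z=\#\{l:z\in P_l\}$. Then $M_k$ is an $\mathcal F_k$-martingale under $\mathbb N_x$ with $\mathbb N_x(M_k)=\Psi^Z(x)$, and*
$$\lim_{m\to\infty}\ \sup_\Phi\Big|\mathbb N_x(\Phi\mid E_m^N)-\frac{\mathbb N_x(\Phi M_k)}{\Psi^Z(x)}\Big|=0.$$
*The supremum is over $\mathcal F_k$-measurable $\Phi$ with $|\Phi|\le1$.*

*Remark* 4.5. Suppose every $\alpha_z$ is 0. Then all $\ell^P$ vanish by Theorem 4.1, and only partitions contribute to (4.9). The limit is therefore $\mathbb M_x^{g,Z}$, and the backbone representation of [15, Theorems 4.2 and 7.2] applies to it.

*Proof.* By (2.6) and (3.1),
$$\mathbb N_x\big(X^D(F\cup T_{N\setminus A})=0\mid\mathcal F_k\big)=e^{-\langle X^k,g_m\rangle}e^{\langle X^k,s^A\rangle}$$
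for all $A\subseteq N$, where $s^\emptyset=0$. Expand the last exponential and use inclusion–exclusion over $A$. This gives
$$\mathbb N_x(E^N\mid\mathcal F_k)=e^{-\langle X^k,g_m\rangle}\sum_{j\ge1}\frac1{j!}\sum_{A_1\cup\dots\cup A_j=N}\ \prod_{l=1}^j\langle X^k,v^{A_l}\rangle\tag{4.10}$$
$$=e^{-\langle X^k,g_m\rangle}\sum_{\mathcal C}\prod_{A\in\mathcal C}\big(e^{\langle X^k,v^A\rangle}-1\big).\tag{4.11}$$
Here the $A_l$ are nonempty, and $\mathcal C$ runs over the families of distinct nonempty sets with union $N$. Line (4.11) comes from grouping the tuples by the sets that occur in them.

Divide by $b^N$. By Theorem 4.1, $v^A\le c\,b^A$ on $\partial D_k$ for large $m$. By (4.2), the $j$th term of (4.10) is then at most $(c\langle X^k,1\rangle)^j/j!$, so we may pass to the limit term by term. A tuple has limit 0 unless $n_z=1$ whenever $|I_z|\ge2$, and in that case $A_l=I_{z(A_l)}$ for every $l$. Hence
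$$\mathbb N_x(E^N\mid\mathcal F_k)/b^N\to M_k\quad\text{pointwise}.$$

In (4.11), use $e^t-1\le te^t$ and $\sum_Av^A\le g_m$. With (4.2), this gives
$$\mathbb N_x(E^N\mid\mathcal F_k)/b^N\le c\sum_{j=1}^{2^n}\langle X^k,1\rangle^j.$$
The bound is integrable by (2.6), so the convergence holds in $L^1(\mathbb N_x)$. The martingale property passes to the limit. Since $\mathbb N_x(E^N)/b^N\to\Psi^Z(x)$, the remaining assertions follow. □

## 5. Conditioning on hitting $n$ points

We verify the hypotheses of Section 4 by means of the integral test
$$\int_0^{r_0}\frac{r^{3-d}}{G^0(x_0,y_r)}\,dr=\infty\tag{5.1}$$
at a point $z\in\partial D$. It always holds if $d\ge4$. It also holds if $d=3$ and $D$ has an exterior ball at $z$, since then $G^0(x_0,y_r)\le cr$.

The second assertion of the next lemma is a removability statement of a familiar kind. See [11] for smooth domains, and [13] and [4] for Lipschitz ones. The use of the operators $L_V$ for such questions appears in [4].

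**Lemma 5.1.** *If (5.1) holds at $z$, then $U^V\big((K_z^V)^2\big)(x_0)=\infty$ for every $V\in\mathcal V$. Moreover, $w_{\Delta(z,\epsilon)}\to0$ as $\epsilon\to0$.*

*Proof.* By (2.1), (2.2) and Harnack's inequality,
$$U^V(K_z^VK_z^{V'})(x_0)=\infty\quad\text{for all }V,V'\in\mathcal V.\tag{5.2}$$
This includes the first assertion.

The decreasing limit $w=\lim w_{\Delta(z,\epsilon)}$ is a solution that vanishes continuously on $\partial D\setminus\{z\}$. If it is nonzero, (A1) gives $w=w(x_0)K_z^{2w}$. But $L_{2w}K_z^0=-2wK_z^0$, so $U^{2w}(2wK_z^0)\le K_z^0<\infty$. This contradicts (5.2). □

**Theorem 5.2.** *Let $D$ be a bounded Lipschitz domain in $\mathbb R^d$, $d\ge2$, and let $x\in D_k$.*

*(a) Assume (H1), and that (5.1) holds at each $z_i$. The points need not be distinct. Let $F^m=F\setminus T_N^m$ for a fixed Borel set $F\subseteq\partial D$. Then $\mathbb N_x(\,\cdot\mid E_m^N)\to\mathbb M_x^{w_F,Z}$ in total variation on $\mathcal F_k$. For $F=\emptyset$ the limit is $\mathbb M_x^{0,Z}$.*

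*(b) Let the $z_i$ be any distinct boundary points. Let $F^m=\emptyset$ and $T_i^m=\Delta(z_i,\epsilon_i^m)$, where $\epsilon_i^m\to0$. Then the conclusions of Theorems 4.1 and 4.4 hold, with*
$$g(x)=\mathbb N_x(Z\cap\operatorname{supp}X^D\ne\emptyset),\qquad\ell^P(x)=\mathbb N_x(Z\cap\operatorname{supp}X^D=P).$$
*In particular, the limit does not depend on the relative sizes of the radii.*

*Proof.* In (a), Lemma 5.1 gives $w_{T_N^m}\to0$. Since
$$v_m^A\le w_{T_N^m},\qquad w_F\le g_m\le w_F+w_{T_N^m},$$
condition (H2) holds with $g=w_F$ and $v^A_m\to0$. Lemma 5.1 also gives (H3). Apply Theorem 4.4 and Remark 4.5.

In (b), (H1) holds for large $m$ by Remark 3.1, and (H3) is vacuous. The indicator of $\{X^D(T_i^m)>0\}$ converges to that of $\{z_i\in\operatorname{supp}X^D\}$. As $\mathbb N_x(X^D\ne0)<\infty$, dominated convergence gives (H2) with the stated limits. □

## 6. Conditioning on hitting $n$ points and nothing else

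Recall that $u=w_{\partial D}$. When everything outside the targets is forbidden, no integral test is needed.

**Theorem 6.1.** *Let $D$ be a bounded Lipschitz domain in $\mathbb R^d$, $d\ge2$. Let $z_1,\dots,z_n$ be boundary points, not necessarily distinct. Assume (H1) with $F^m=\partial D\setminus T_N^m$, and define $\Psi^P$ by (1.2) with $g=u$. Then $v_m^A/b_m^A\to\Psi^{z(A)}$ locally uniformly, and for $x\in D_k$,*
$$\mathbb N_x\big(\,\cdot\mid X^D(T_i^m)>0\ \forall i,\ \ X^D(\partial D\setminus T_N^m)=0\big)\longrightarrow\mathbb M_x^{u,Z}$$
*in total variation on $\mathcal F_k$.*

*Remark* 6.2. Take distinct points and $T_i=\Delta(z_i,\epsilon)$. For small $\epsilon$ this is admissible, by Remark 3.1. The theorem then gives the conjectured statements (6.1)–(6.4) of [15], with their recursion (6.3) read for $|A|\ge2$. It also identifies the one-point limits as the Martin kernels $K_{z_i}^{4u}$.

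*Proof.* Here $g_m=u$ for all $m$. As $\epsilon\downarrow0$, the events
$$\Big\{X^D\ne0,\ X^D\text{ is carried by }\bigcup_{z\in Z}\Delta(z,\epsilon)\Big\}$$
have finite measure and decrease to a subset of $\{X^D(Z)>0\}$. That event is null, because $Z$ has harmonic measure 0. So every $v_m^A$ tends to 0. This gives (H2) and the first part of (H3).

It remains to prove that $U^{4u}(K^2)(x_0)=\infty$, where $K=K_z^{4u}$. We first show that $u(y_r)\ge c^{-1}r^{-2}$. Let $f$ solve $\frac12\Delta f=2f^2$ in the annulus with centre $z-r\nu$ and radii $\eta r$ and $3r$, with boundary value $r^{-2}$ on the inner sphere and 0 on the outer one. By scaling, $f(y_r)=c^{-1}r^{-2}$. The inner sphere lies outside $D$, and $u$ tends to infinity at $\partial D$. The comparison principle gives $u\ge f$ on the part of the annulus in $D$, as required.

By (2.2) and Harnack's inequality,
$$U^{4u}(Ku)(x_0)\ge c^{-1}\int_0^{r_0}\frac{dr}r=\infty.$$
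On the other hand, $L_{4u}u=-2u^2$, so $U^{4u}(u^2)\le u/2<\infty$. The Cauchy–Schwarz inequality forces $U^{4u}(K^2)(x_0)=\infty$. Theorems 4.1 and 4.4 now apply. □

*Remark* 6.3. It is observed in [15, Remark 5.8] that the potentials in (1.2) can become infinite when two poles coincide. The normalized laws nevertheless have limits. Let $g=u$, or let $g=0$ and assume (5.1) at every boundary point. If sets $Z_m$ of at most $n$ boundary points converge to $Z$ in the Hausdorff metric, then $\mathbb M_x^{g,Z_m}\to\mathbb M_x^{g,Z}$ in total variation on $\mathcal F_k$.

To see this, pass from any subsequence to a further one along which $|Z_m|$ is constant and the points, suitably labelled, converge. By Theorem 6.1 or Theorem 5.2(a), there are disjoint balls about the points of $Z_m$, of radius less than $1/m$, whose conditioned law is within $1/m$ of $\mathbb M_x^{g,Z_m}$. By the same theorem, these conditioned laws converge to $\mathbb M_x^{g,Z}$. Thus leaves of the backbone that collide merge into a single leaf.
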